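\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QP}{\mathit{QP}}
\newcommand{\Dehn}{\mathit{Dehn}}
\newcommand{\Ab}{\mathit{Ab}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Positive factorizations of lifts of non-quasi-positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etnyre and Van Horn-Morris asked whether an $n$-braid must be quasi-positive if its lift to the $k$-fold cyclic branched covering of the disk has a positive factorization. We settle the question for all $n,k\geq 2$: the answer is yes exactly when $n=2$, or $k=2$ and $n\leq 4$. In the other cases there are counterexamples that do not depend on $k$. We also determine when a large fractional Dehn twist coefficient forces the lift to have a positive factorization, with a bound independent of $k$.
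\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

This paper answers the following question of Etnyre and Van Horn-Morris.

\begin{question}\cite[Question 7.9]{EV}\label{question:main}
Suppose that the lift of an $n$-braid $b$ to the $k$-fold cyclic branched covering of the disk is a product of positive Dehn twists. Must $b$ be quasi-positive?
\end{question}

We first fix the terms. For $n,k\geq 2$ let $\pi:S=S_{n,k}\to D$ be the cyclic covering of the disk branched at $n$ points, in which every positive meridian has monodromy $1\in\Z/k\Z$. Lifting defines the Birman--Hilden homomorphism $\Psi:B_n\to\Mod(S)$ \cite{BH}. The positive (right-handed) Dehn twists generate a monoid $\Dehn^+(S)$, whose elements are said to have a \emph{positive factorization}. The conjugates of $\sigma_1$ generate the monoid $\QP(n)\subset B_n$ of \emph{quasi-positive} braids. By \cite[Lemma 3.1]{HKP},
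\[
\QP(n)\subset \Dehn^+(n,k):=\Psi^{-1}(\Dehn^+(S)),
\]
and Question~\ref{question:main} asks for equality.

Ito and Kawamuro proved equality for $n=2$, and for $k=2$ and $n\leq 4$ \cite[Theorems 3.1 and 3.2]{IK}. For general $n$ and $k$ they proved quasi-positivity when $\Psi(b)$ is a cyclic product of a special form \cite[Theorems 5.1 and 5.4]{IK}. In the other direction, Liu and Shi \cite{LS} recently found $7$-braids of negative exponent sum in $\Dehn^+(7,2)\cap\Dehn^+(7,3)$. They remark that their method gives an example for any one prescribed degree. Their construction uses that $k$ divides $n-1$.

\subsection{Motivation}
The open book $(S,\Psi(b))$ supports the $k$-fold cyclic covering of the standard contact $3$-sphere branched along the transverse closure of $b$ \cite{HKP}. If $b\in\Dehn^+(n,k)$ then this covering is Stein fillable \cite{AO,LP}. The converse fails, as the $3$-braids of Brejevs and Wand \cite{BW} show.

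A quasi-positive braid lies in $\Dehn^+(n,k)$ for all $k$ at once. So even where one covering fails to detect quasi-positivity, an infinite family of coverings might do so. This cannot be ruled out just by giving the lifts many boundary twists. The fractional Dehn twist coefficient $c(b)$ is multiplied by $\gcd(n,k)/k$ under lifting \cite{IK2}, so the boundary twisting of the lifts of a fixed braid tends to zero with $k$. We therefore study Question~\ref{question:main} for arbitrary sets of degrees.

\subsection{Main results}
The first result is the complete answer.

\medskip\noindent
{\bf Theorem~\ref{theorem:main}.} {\em
Let $n\geq 2$ and let $K$ be a non-empty set of integers greater than one. Then $\QP(n)=\bigcap_{k\in K}\Dehn^+(n,k)$ if and only if either $n=2$, or $n\leq 4$ and $2\in K$. In particular,
\[
\QP(n)=\Dehn^+(n,k)\iff n=2\ \mbox{ or }\ (n,k)\in\{(3,2),(4,2)\}.
\]}

The ``if'' part is due to Ito and Kawamuro, and the ``only if'' part is proved here. The pair $(3,3)$ needs its own argument. The surface $S_{3,3}$ has genus one, and no braid in $\Dehn^+(3,3)$ has negative exponent sum. Write $\Delta_n^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist.

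\medskip\noindent
{\bf Theorem~\ref{theorem:triple}.} {\em
For every $m\geq 1$ the braid $\beta_m=\Delta_3^{8m}\sigma_1^{-18m}\sigma_2^{-3m}$ lies in $\Dehn^+(3,3)$, and no positive power of $\beta_m$ is quasi-positive.}

\medskip
The remaining pairs are treated by an estimate that is uniform in $k$. It also gives the following dichotomy.

\medskip\noindent
{\bf Theorem~\ref{theorem:FDTC}.} {\em
Let $n\geq 3$ and $k\geq 2$.
\begin{enumerate}
\item If $k\nmid n$ and $(n,k)\neq(3,2)$, then every $b\in B_n$ with $c(b)>64(n-1)^4$ lies in $\Dehn^+(n,k)$.
\item Otherwise, $c$ is unbounded above on $B_n\setminus\Dehn^+(n,k)$.
\end{enumerate}}

\medskip
The constant in (1) has not been optimized, and we do not know whether it can be chosen independent of $n$.

\subsection{Organization of the paper}
Section~\ref{section:lifts} describes the covering and lists the known facts that we use.

Section~\ref{section:triple} proves Theorem~\ref{theorem:triple}.

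Section~\ref{section:powers} shows that a fixed number of lifted full twists absorbs arbitrary powers of Dehn twists about curves that visit few sheets.

Section~\ref{section:suff} extends this to certain curves that visit all the sheets, and deduces Theorems~\ref{theorem:FDTC} and \ref{theorem:main}.

\section{Lifts of braids}\label{section:lifts}

Surfaces are compact, connected and oriented, with non-empty boundary. Mapping classes fix the boundary pointwise and are composed from right to left. A \emph{curve} is a simple closed curve, and $T_a$ is the positive Dehn twist about a curve $a$. The product of the twists about all the boundary components of a surface $R$ is denoted by $T_{\partial R}$. It is central in $\Mod(R)$. The exponent sum is denoted by $\Ab:B_n\to\Z$.

\begin{definition}
For $f,g\in\Mod(R)$ we write $f\preceq g$ if $f^{-1}g\in\Dehn^+(R)$.
\end{definition}

Since $\Dehn^+(R)$ is a conjugation invariant monoid, this relation is transitive, and $f\preceq g$ and $f'\preceq g'$ imply $ff'\preceq gg'$. In particular, erasing positive twists from any product makes it smaller. The relation is preserved under conjugation by orientation preserving homeomorphisms. It is also preserved by the homomorphisms induced by inclusions of surfaces, including capping off boundary components.

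We use three standard facts.
\begin{itemize}
\item If curves $a$ and $b$ cross once, then $T_aT_bT_a=T_bT_aT_b$ and $T_aT_b(a)=b$ \cite[Section 3.5]{FM}.
\item (Chain relation \cite[Proposition 4.12]{FM}.) If $R$ is a regular neighborhood of a chain of curves $a_1,\dots,a_l$, then $T_{\partial R}$ equals $(T_{a_1}\cdots T_{a_l})^{2l+2}$ for even $l$ and $(T_{a_1}\cdots T_{a_l})^{l+1}$ for odd $l$.
\item (Daisy relation \cite{EMV}.) On a sphere with boundary components $a_0,\dots,a_l$, $l\geq 3$, there are curves $x_i$ bounding a pair of pants with $a_0$ and $a_i$ such that
\[T_{x_1}\cdots T_{x_l}=T_{a_0}^{l-2}T_{a_1}\cdots T_{a_l}.\]
By a change of coordinates, $x_1$ can be any curve bounding a pair of pants with $a_0$ and $a_1$.
\end{itemize}

Place the branch points $p_1,\dots,p_n$ from left to right on the horizontal diameter of $D$. Cut $D$ along the vertical segments going down from the $p_i$ to $\partial D$. Then $S$ is a union of \emph{sheets} $D_j$, $j\in\Z/k\Z$, where $D_j$ is glued to $D_{j+1}$ along one side of each of the $n$ cuts. Let $\iota$ be the deck transformation with $\iota(D_j)=D_{j+1}$, and put $\Theta(f)=\iota f\iota^{-1}$. The automorphism $\Theta$ of $\Mod(S)$ preserves $\preceq$ and fixes each $\Psi(b)$.

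Let $\gamma_{i,j}$ be the lift of the segment $p_ip_{i+1}$ to $D_j$. Let $\alpha_{i,j}$ be the curve $\gamma_{i,j}\cup\gamma_{i,j+1}$, and let $T_{i,j}$ be the twist about it. With the sheets numbered in the direction used in \cite{HKP}, Lemma 3.1 of that paper says that $\Psi(\sigma_i)=T_{i,1}\cdots T_{i,k-1}$. Applying $\Theta$ we get
\begin{equation}\label{eqn:lift}
\Psi(\sigma_i)=T_{i,j+1}T_{i,j+2}\cdots T_{i,j+k-1}\qquad\mbox{for every } j\in\Z/k\Z.
\end{equation}
For $n\geq 3$ the arcs $\gamma_{1,j}$ and $\gamma_{2,j}$ alternate around the point $\pi^{-1}(p_2)$. Hence $\alpha_{1,1}$ and $\alpha_{2,1}$ cross once, and $\alpha_{1,1}$ is non-separating.

Throughout the paper we put $\Omega=\Psi(\Delta_n^2)$. The surface $S$ has $\gcd(n,k)$ boundary components, each covering $\partial D$ with degree $k/\gcd(n,k)$. Thus
\begin{equation}\label{eqn:boundary}
T_{\partial S}=\Omega^{k/\gcd(n,k)}.
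\end{equation}
The genus $g$ of $S$ satisfies $2g=(n-1)(k-1)+1-\gcd(n,k)$. For $n\geq3$ we therefore have $g\geq 2$ unless $(n,k)$ is $(3,2)$, $(4,2)$ or $(3,3)$. For $n'\leq n$ the inclusion $S_{n',k}\subset S_{n,k}$ gives $\Dehn^+(n',k)\subset\Dehn^+(n,k)$.

Finally we recall the fractional Dehn twist coefficient. By Dehornoy \cite{D}, $B_n$ has a left-invariant total order in which $1<b$ if and only if $b$ is represented by a non-empty word whose generator of largest index has only positive exponents. Let $\lfloor b\rfloor$ be the largest $m$ with $\Delta_n^{2m}\leq b$. Then $c(b)=\lim_{N\to\infty}\lfloor b^N\rfloor/N$ \cite{M}.

\begin{lemma}\label{lemma:FDTC}
Let $m\in\Z$.
\begin{enumerate}
\item If $c(b)>m$, then $\Delta_n^{-2m}b$ is represented by a word without $\sigma_{n-1}^{-1}$.
\item If $\beta\in B_{n-1}$, then $c(\Delta_n^{2m}\beta)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
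If $b\leq\Delta_n^{2m}$ then $b^N\leq \Delta_n^{2mN}$ for all $N\geq 1$, so $c(b)\leq m$. This gives (1). Part (2) holds because $\Delta_n^{-2}<\beta^N<\Delta_n^2$ for all $N$.
\end{proof}

\section{A negative answer in genus one}\label{section:triple}

In this section $n=k=3$, so $S$ is a torus with three holes. Capping off two holes and abelianizing gives a homomorphism $\Mod(S)\to\Z$. It is non-negative on positive twists and sends $\Psi(b)$ to $2\Ab(b)$. So $\Ab\geq 0$ on $\Dehn^+(3,3)$, and we need a finer obstruction to quasi-positivity.

\begin{theorem}\label{theorem:triple}
For every $m\geq 1$ the braid $\beta_m=\Delta_3^{8m}\sigma_1^{-18m}\sigma_2^{-3m}$ lies in $\Dehn^+(3,3)$, and no positive power of $\beta_m$ is quasi-positive.
\end{theorem}

The curve $\alpha_{1,1}$ meets the curves $\alpha_{2,j}$ only at $\pi^{-1}(p_2)$, where it separates one of the three arcs $\gamma_{2,j}$ from the other two. So it crosses two of these curves once, and can be pushed off the third. Let $a_1=T_{1,1}$ and let $a_2$ be the twist about that third curve. Put $b_i=\Theta(a_i)$ and $c_i=\Theta(b_i)$. By (\ref{eqn:lift}),
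\[
s:=\Psi(\sigma_1)=a_1b_1=b_1c_1=c_1a_1,\qquad
t:=\Psi(\sigma_2)=a_2b_2=b_2c_2=c_2a_2.
\]
Two of these six twists commute if they have the same letter, and satisfy the braid relation if they have different letters. It follows that conjugation by $s$ agrees with $\Theta$ on the group $H=\langle a_1,b_1\rangle$, which contains $c_1$. Likewise, conjugation by $t$ agrees with $\Theta$ on $\langle a_2,b_2\rangle$. We also have $\Omega=ts^2ts^2$, and $\Omega$ commutes with $s$ and $t$.

\begin{lemma}\label{lemma:y}
There is an element $y\in\Mod(S)$ such that
\begin{enumerate}
\item $y$ commutes with every element of $H$,
\item $t\succeq b_1a_1^{-1}y^{-1}$, and
\item $\Theta^2(y)\,\Theta(y)\,y=\Omega s^{-6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $\rho(f)=s\,\Theta^{-1}(f)\,s^{-1}$ fixes $H$ pointwise. So each $x_j:=\rho^j(a_2)$ is a positive Dehn twist which commutes with $a_1$ and satisfies the braid relation with $b_1$. Explicitly,
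\[
x_{-2}=s^{-2}c_2s^2,\quad x_{-1}=s^{-1}b_2s,\quad x_0=a_2,\quad x_1=sc_2s^{-1},\quad x_2=s^2b_2s^{-2}.
\]
Using $s=b_1c_1$ and $t=b_2c_2$ we find
\begin{equation}\label{eqn:x1}
x_1=b_1c_2b_1^{-1}=c_2^{-1}b_1c_2=t^{-1}b_1t.
\end{equation}
Since $x_0=t^{-1}b_2t$, the twists $x_0$ and $x_1$ commute. Applying $\rho$, we see that $x_j$ and $x_{j+1}$ commute for all $j$. Define
\[
y=x_{-1}x_0^{-1}x_1a_1^{-1}.
\]

(1) Clearly $y$ commutes with $a_1$. Put $p=a_1a_2$, which commutes with $x_{-1}$ and $x_1$, and put $w=b_1pb_1=b_1a_2s$. Then
\[
wx_{-1}w^{-1}=b_1a_2b_2a_2^{-1}b_1^{-1}=b_1c_2b_1^{-1}=x_1,
\]
so $y=p^{-1}x_{-1}x_1=(wp)^{-1}(x_1wx_1)$. We check that both factors commute with $b_1$. For the first,
\begin{align*}
pb_1pb_1&=a_1(a_2b_1a_2)a_1b_1=a_1b_1a_2(b_1a_1b_1)\\
&=(a_1b_1a_1)a_2b_1a_1=b_1a_1(b_1a_2b_1)a_1=b_1pb_1p=wp,
\end{align*}
and hence $b_1(wp)=b_1pb_1pb_1=(wp)b_1$. For the second,
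\[
(x_1wx_1)b_1=x_1b_1p\,(x_1b_1x_1)=(x_1b_1x_1)\,pb_1x_1=b_1(x_1wx_1).
\]

(2) By $t=c_2x_0$ and (\ref{eqn:x1}) we have
$tya_1=c_2x_{-1}x_1\succeq c_2x_1=b_1c_2\succeq b_1$.

(3) Since $y$ commutes with $s$, we have $\rho^{\pm1}(y)=\Theta^{\mp1}(y)$. Therefore
\[
\Theta(y)\,y\,\Theta^{-1}(y)=(x_{-2}x_{-1}^{-1}x_0)(x_{-1}x_0^{-1}x_1)(x_0x_1^{-1}x_2)\,a_1^{-3}=x_{-2}x_0x_2\,a_1^{-3}.
\]
On the other hand, $s^2=a_1^2b_1a_1$ gives
\[
a_2s^2a_2=(a_1^2b_1)\,a_2\,(b_1a_1)=s^2a_2a_1^{-3}s^2.
\]
Hence
\[
\Omega s^{-6}=s^{-2}ts^2ts^{-2}=s^{-2}c_2(a_2s^2a_2)b_2s^{-2}=x_{-2}x_0x_2\,a_1^{-3}.
\]
Thus $\Theta(y)\,y\,\Theta^{-1}(y)=\Omega s^{-6}$, and (3) follows by applying $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:triple}]
Applying $\Theta$ to Lemma~\ref{lemma:y} (2) gives three inequalities
\[
t\succeq b_1a_1^{-1}y^{-1},\qquad t\succeq c_1b_1^{-1}\Theta(y)^{-1},\qquad t\succeq a_1c_1^{-1}\Theta^2(y)^{-1}.
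\]
Each $\Theta^j(y)$ commutes with $H$, and conjugation by $s^4$ agrees with $\Theta$ on $H$. So
\begin{align*}
(ts^4)^3&\succeq (b_1a_1^{-1}s^4)(c_1b_1^{-1}s^4)(a_1c_1^{-1}s^4)\,\bigl(\Theta^2(y)\Theta(y)y\bigr)^{-1}\\
&=(b_1a_1^{-1})(a_1c_1^{-1})(c_1b_1^{-1})\,s^{12}\cdot s^6\Omega^{-1}=s^{18}\Omega^{-1}.
\end{align*}
Since $ts^4=\Omega s^{-2}t^{-1}s^2$, the left side is $\Omega^3s^{-2}t^{-3}s^2$. Conjugating by $s^2$ we obtain
\[
s^{18}\preceq\Omega^4t^{-3}.
\]
Taking $m$-th powers shows that $\Psi(\beta_m)=\Omega^{4m}s^{-18m}t^{-3m}\succeq 1$.

For the second assertion we use the $3$-braid case of a bound in \cite[Section 4]{H+}, whose proof we recall. Through the standard homomorphism $B_3\to SL_2(\Z)$, the group $B_3$ acts on $\R P^1=\R/\Z$. This action lifts to an action on $\R$ in which each $\sigma_i$ has a fixed point and $\Delta_3^2$ is the translation by $1$. Let $\tau(b)=\lim_{N\to\infty}b^N(0)/N$ be the translation number. A conjugate of a power of $\sigma_i$ has a fixed point, so it moves every point by less than $1$.

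Suppose that $b$ is a product of $e\geq 1$ conjugates of $\sigma_1$. If $x$ is fixed by the rightmost factor, then $b(x)\leq x+e-1$. Hence
\begin{equation}\label{eqn:tau}
\tau(b)\leq \Ab(b)-1.
\end{equation}
If $x$ is fixed by $\sigma_2$, then $\beta_m(x)\geq x+4m-1$. So $\tau(\beta_m)\geq 4m-1\geq 3m=\Ab(\beta_m)$. For $d\geq 1$ it follows that $\tau(\beta_m^d)\geq\Ab(\beta_m^d)>0$. By (\ref{eqn:tau}), $\beta_m^d$ is not quasi-positive.
\end{proof}

\section{Powers of Dehn twists}\label{section:powers}

From now on $n\geq 3$. The first lemma is a form of the phenomenon of arbitrarily long factorizations found in \cite{BV,DKP,BMV}. See also the comment following \cite[Lemma 2.4]{LS}. We include a proof of the version that we need.

\begin{lemma}\label{lemma:local}
Suppose that $S=S_{n,k}$ has genus at least two. Then $T_u^N\preceq T_{\partial S}^8\preceq\Omega^{8k}$ for every non-separating curve $u$ in $S$ and every $N\geq 0$.
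\end{lemma}

\begin{proof}
By (\ref{eqn:lift}) and (\ref{eqn:boundary}) we have $T_{1,1}\preceq T_{\partial S}\preceq \Omega^k$. All twists about non-separating curves are conjugate and $T_{\partial S}$ is central. Hence $T_v\preceq T_{\partial S}$ for every non-separating $v$, and it suffices to prove the lemma for one $u$.

Take a chain of four curves $u'',u',u,v$. Let $d$ and $d'$ be the boundary components of a regular neighborhood of $u''\cup u'\cup u$. The curve $v$ crosses each of $u$, $d$, $d'$ once. So $f=T_vT_dT_uT_v$ maps $u$ to $d$, and
\[
T_d^N=fT_u^Nf^{-1}\preceq fT_u^N\preceq T_{\partial S}^4T_u^N.
\]
The same holds for $d'$. The chain relation gives $T_u^4\preceq T_dT_{d'}$, and therefore
\[
T_u^{4N}\preceq T_d^NT_{d'}^N\preceq T_{\partial S}^8T_u^{2N}.
\]
Cancelling, we get $T_u^N\preceq T_u^{2N}\preceq T_{\partial S}^8$.
\end{proof}

This bound grows with $k$. To remove the dependence we apply it to many small pieces of $S$ simultaneously.

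\begin{definition}
Remove from $S$ the preimages of small open disks centered at the $p_i$. For $2\leq w<k$, a \emph{window of width $w$} is what remains of a union of $w$ cyclically consecutive sheets.
\end{definition}

A window $W$ of width $w$ is a copy of $S_{n,w}$ slit open along the $n$ cuts between its last and first sheets. Each of these cuts has exactly one end on the boundary, so $W\cong S_{n,w}$. If $D_j$ and $D_{j+1}$ belong to $W$, then $\alpha_{i,j}$ can be pushed into $W$, where it becomes the corresponding curve of $S_{n,w}$.

\begin{lemma}\label{lemma:windows}
Let $W_1,\dots,W_m$ be windows of width $w\geq 4$, no two of which share a sheet. Let $u_l$ be a non-separating curve of $W_l$. Then $(T_{u_1}\cdots T_{u_m})^N\preceq\Omega^{8w}$ for every $N\geq0$.
\end{lemma}

\begin{proof}
Let $\Psi_l:B_n\to\Mod(W_l)\to\Mod(S)$ be given by the lifting homomorphism of degree $w$. The images of different $\Psi_l$ commute, since the windows have disjoint interiors.

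Use (\ref{eqn:lift}) with $D_j$ the last sheet of $W_1$. Erase each $T_{i,j'}$ for which $D_{j'}$ and $D_{j'+1}$ do not belong to a common $W_l$. By (\ref{eqn:lift}) in degree $w$, what remains is $\prod_l\Psi_l(\sigma_i)$. Hence $\prod_l\Psi_l(b)\preceq\Psi(b)$ for every positive word $b$. As $S_{n,w}$ has genus at least two, Lemma~\ref{lemma:local} gives
\[
\prod_lT_{u_l}^N\preceq\prod_l\Psi_l(\Delta_n^2)^{8w}\preceq\Omega^{8w}.\qedhere
\]
\end{proof}

The next lemma lets us replace one long curve by many short ones. Let $d$ be an oriented curve. Let $z_1,\dots,z_m$, $m\geq 2$, be disjoint curves each crossing $d$ exactly once. A regular neighborhood $R$ of $d\cup z_1\cup\dots\cup z_m$ is a torus with $m$ holes. Its boundary components are $u_1,\dots,u_m$, where $u_l$ is the band sum of $z_l$ and the next curve $z_{l'}$ met by $d$, taken along the arc of $d$ between them.

\begin{lemma}\label{lemma:tube}
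In this situation $T_d\preceq T_{z_1}^m\,T_{u_1}\cdots T_{u_m}$.
\end{lemma}

\begin{proof}
Let $x\subset R$ be the boundary of a regular neighborhood of $d\cup z_1$. Then $T_d\preceq(T_dT_{z_1})^6=T_x$. Cutting $R$ along $z_1$ yields a sphere with $m+2$ holes, in which $x$ bounds a pair of pants with the two copies of $z_1$. The daisy relation gives $T_x\preceq T_{z_1}^{m-1}T_{z_1}T_{u_1}\cdots T_{u_m}$.
\end{proof}

\section{Sufficient conditions for positive factorizations}\label{section:suff}

Put $r=n-1$ and $C_n=64r^4$. Let $E\subset D$ be a round disk containing $p_1,\dots,p_r$ and missing the $n$-th cut, so that $B_{n-1}$ is supported in $E$. Put $F=\pi^{-1}(E)\cong S_{r,k}$, and let $F'$ be the closure of $S\setminus F$. Both $F$ and $F'$ are connected, and $\partial F$ has $\gcd(r,k)$ components. Since $\chi(F')=1-k$,
\begin{equation}\label{eqn:genus}
\mbox{if $\partial F$ is connected, then $F'$ has genus }\tfrac12\bigl(k-\gcd(n,k)\bigr).
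\end{equation}

Liu and Shi \cite{LS} cancel negative twists about $\partial F$ against a proportional number of twists about $\partial S$. We show that a fixed number of full twists of the disk cancels any number of negative twists about $\partial F$, however large $k$ is.

\begin{proposition}\label{prop:bounded}
Suppose that $k\nmid n$ and $(n,k)\neq(3,2)$. Then $\Delta_n^{2C_n}\beta\in\Dehn^+(n,k)$ for every $\beta\in B_{n-1}$.
\end{proposition}

\begin{proof}
For large $N$ the braid $\Delta_{n-1}^{2N}\beta$ is positive. By (\ref{eqn:boundary}) applied to $F$, we get $\Psi(\beta^{-1})\preceq T_{\partial F}^N$ for large $N$.

If $\partial F$ is disconnected, put $F^+=F$. If $\partial F$ is connected, let $F^+$ be the union of $F$ and a band along an arc $\lambda\subset F'$ with both ends on $\partial F$. The arc will be chosen below. In the latter case $F^+$ is, up to isotopy, a neighborhood of a chain of $2g+1$ curves, and $F$ is a neighborhood of the first $2g$ of them, where $g$ is the genus of $F$. Comparing the two chain relations gives $T_{\partial F}\preceq T_{\partial F^+}^2$.

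In both cases $\partial F^+$ has at least $2$ and at most $r$ components. So it suffices to show that each component $d$ of $\partial F^+$ satisfies
\begin{equation}\label{eqn:goal}
T_d^N\preceq\Omega^{64r^3}\qquad\mbox{for all }N\geq0.
\end{equation}

\noindent
{\bf Case 1:} $k\leq 2r^2$.

If $\partial F$ is connected, then $F'$ has positive genus by (\ref{eqn:genus}), and we choose $\lambda$ so that it does not separate $F'$. In both cases $F^+$ and its complement are then connected and share at least two boundary components. Hence $d$ is non-separating. The hypotheses imply that $S$ has genus at least two. Lemma~\ref{lemma:local} gives $T_d^N\preceq\Omega^{8k}$, and (\ref{eqn:goal}) follows.

\smallskip\noindent
{\bf Case 2:} $k>2r^2$.

The circle $\partial E$ crosses each of the first $r$ cuts once, always in the same direction. So $\partial F$ meets every sheet in $r$ arcs, and we can orient it so that it always passes from $D_j$ to $D_{j+1}$. We orient $\partial F^+$ compatibly. The intersection of $\partial F$ with a window consists of $r$ arcs running from the first sheet to the last. We call them the \emph{strands} of the window.

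\begin{claim}\label{claim:dual}
Let $\ell$ and $\ell'$ be distinct strands of a window $V$ of width $r$. Then $V$ has a non-separating curve that crosses each of $\ell$ and $\ell'$ once and is otherwise disjoint from $\partial F$.
\end{claim}

We postpone the proof of the claim. Let $q=\lfloor k/r\rfloor\geq 2r$. Take consecutive windows $V_0,\dots,V_{q-1}$ of width $r$ with no common sheets. Fewer than $r$ sheets are left between $V_{q-1}$ and $V_0$. The sheets not in $V_0$ form a window, whose strands we call the \emph{long strands}.

If $\partial F$ is connected, use Claim~\ref{claim:dual} to choose $\lambda\subset V_0\cap F'$ joining two distinct strands of $V_0$. The ends of $\lambda$ divide $\partial F$ into two arcs, and neither arc is contained in $V_0$. If $\partial F$ is disconnected, each of its components visits every sheet. So in both cases every component of $\partial F^+$ contains a long strand. Since there are at least two components, $d$ contains exactly $h$ long strands $\ell_1,\dots,\ell_h$ with $1\leq h\leq r-1$, and there is a long strand $\ell'$ disjoint from $d$.

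For $l=1,\dots,q-1$ apply Claim~\ref{claim:dual} to the parts of $\ell_i$ and $\ell'$ in $V_l$, where $i\equiv l \pmod h$. We get disjoint curves $z_l\subset V_l$, each crossing $d$ exactly once. Let $u_l$ be the band sum of $z_l$ and the next curve $z_{l'}$ along $d$. The curves $z_1,u_1,\dots,u_{q-1}$ are disjoint, so Lemma~\ref{lemma:tube} gives
\begin{equation}\label{eqn:tube}
T_d^N\preceq T_{z_1}^{(q-1)N}\,T_{u_1}^N\cdots T_{u_{q-1}}^N.
\end{equation}

Let $W_l$ be the window of width $w=2r^2$ that begins with $V_l$. We check that $u_l$ is a non-separating curve of $W_l$. If $l+h\leq q-1$, then $l'=l+h$ and $u_l$ lies in $V_l\cup\dots\cup V_{l+h}$. Otherwise $l\geq q-h$. In that case $d$ runs from $z_l$ to the end of its long strand, passes through $V_0$, and meets $z_{l'}$ with $l'\leq h$. Either way $u_l$ lies in at most $(2h+2)r\leq w$ consecutive sheets beginning with $V_l$. Moreover $u_l$ is homologous to $z_l+z_{l'}$ modulo $2$. A curve in $V_l$ that crosses $z_l$ once is disjoint from $z_{l'}$, so it crosses $u_l$ an odd number of times. Hence $u_l$ does not separate $W_l$.

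The first sheets of the windows $W_l$ are at least $r$ apart. So each $W_l$ shares sheets with at most $2(2r-1)$ of the others. We can therefore divide the windows $W_l$ into at most $4r-1$ families, so that no two windows in a family share a sheet. Apply Lemma~\ref{lemma:windows} once to each family, and once more to the curve $z_1\subset W_1$. By (\ref{eqn:tube}) we obtain $T_d^N\preceq(\Omega^{8w})^{4r}=\Omega^{64r^3}$, which is (\ref{eqn:goal}).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dual}]
The part of $F$ in one sheet is connected, and the parts in consecutive sheets are glued together. So $V\cap F$ is connected.

The cuts divide $\partial E$ into $r$ arcs. Exactly one of them, the \emph{top arc}, passes above the branch points. The part of $F'$ in one sheet has $r$ components, one adjacent to each of these arcs. The component adjacent to the top arc contains both sides of the $n$-th cut. So these top components, over all the sheets of $V$, have connected union. Each strand of $V$ covers $r$ consecutive arcs of $\partial E$, and hence meets a top component. Each of the other components meets a strand. So $V\cap F'$ is connected.

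Join a point of $\ell$ to a point of $\ell'$ by one arc through the interior of $V\cap F$ and another through the interior of $V\cap F'$. Their union $z$ meets $\partial F$ as required. It crosses the proper arc $\ell$ once, so it is non-zero in $H_1(V;\Z/2\Z)$. Since $V\cong S_{n,n-1}$ has connected boundary, $z$ is non-separating.
\end{proof}

\begin{theorem}\label{theorem:FDTC}
Let $n\geq 3$ and $k\geq 2$.
\begin{enumerate}
\item If $k\nmid n$ and $(n,k)\neq(3,2)$, then every $b\in B_n$ with $c(b)>64(n-1)^4$ lies in $\Dehn^+(n,k)$.
\item Otherwise, $c$ is unbounded above on $B_n\setminus\Dehn^+(n,k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lemma:FDTC}, $\Delta_n^{-2C_n}b$ is represented by a word without $\sigma_{n-1}^{-1}$. Erasing every $\sigma_{n-1}$ from this word leaves a braid $\beta\in B_{n-1}$. Proposition~\ref{prop:bounded} gives $\Psi(b)\succeq\Psi(\Delta_n^{2C_n}\beta)\succeq1$.

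(2) Let $m\geq 1$. Suppose that $k\mid n$, and put $b=\Delta_n^{2m}\Delta_{n-1}^{-2k(m+1)}$. Then $c(b)=m$ by Lemma~\ref{lemma:FDTC}. As $\gcd(r,k)=1$, equation (\ref{eqn:boundary}) gives $\Psi(b)=T_{\partial S}^mT_{\partial F}^{-m-1}$, and $F'$ is planar by (\ref{eqn:genus}). Cap off all but one of the components of $\partial S$. Then $F'$ becomes an annulus, and $\Psi(b)$ becomes the negative boundary twist of a surface of positive genus. This map is not right-veering, so it has no positive factorization \cite{HKM}. Hence $b\notin\Dehn^+(n,k)$.

If $(n,k)=(3,2)$, put $b=\Delta_3^{2m}\sigma_1^{-6m-1}$. Then $c(b)=m$ and $\Ab(b)<0$. So $b$ is not in $\QP(3)$, which equals $\Dehn^+(3,2)$ by \cite[Theorem 3.2]{IK}.
\end{proof}

We can now answer Question~\ref{question:main}.

\begin{theorem}\label{theorem:main}
Let $n\geq 2$ and let $K$ be a non-empty set of integers greater than one. Then $\QP(n)=\bigcap_{k\in K}\Dehn^+(n,k)$ if and only if either $n=2$, or $n\leq 4$ and $2\in K$. In particular,
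\[
\QP(n)=\Dehn^+(n,k)\iff n=2\ \mbox{ or }\ (n,k)\in\{(3,2),(4,2)\}.
\]
\end{theorem}

\begin{proof}
By (\ref{eqn:lift}) we always have $\QP(n)\subset\Dehn^+(n,k)$. By \cite[Theorems 3.1 and 3.2]{IK}, equality holds if $n=2$, or if $n\leq4$ and $k=2$. This proves the ``if'' part. Two cases remain.

\smallskip\noindent
{\bf Case 1:} $n=3$ and $2\notin K$.

By Theorem~\ref{theorem:triple}, $\beta_{512}\in\Dehn^+(3,3)\setminus\QP(3)$. Since $C_3=1024$,
\[
\beta_{512}=\bigl(\Delta_3^{2C_3}\sigma_1^{-9216}\bigr)\bigl(\Delta_3^{2C_3}\sigma_2^{-1536}\bigr).
\]
The second factor is conjugate to $\Delta_3^{2C_3}\sigma_1^{-1536}$. So for every $k\geq4$ both factors lie in $\Dehn^+(3,k)$ by Proposition~\ref{prop:bounded}. Thus $\beta_{512}\in\Dehn^+(3,k)$ for all $k\geq3$.

\smallskip\noindent
{\bf Case 2:} $n\geq5$, or $n=4$ and $2\notin K$.

Let $b=\Delta_n^{2C_5}\sigma_1^{-M}$ with $M>n(n-1)C_5$. Then $\Ab(b)<0$, so $b\notin\QP(n)$. Given $k\in K$, put $n'=5$ if $k=2$, $n'=4$ if $k=3$, and $n'=3$ if $k\geq4$. Then $n'\leq n$, and Proposition~\ref{prop:bounded} applies to $(n',k)$. It gives
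\[
\Delta_{n'}^{2C_{n'}}\sigma_1^{-M}\in\Dehn^+(n',k)\subset\Dehn^+(n,k).
\]
This braid is obtained from $b$ by erasing positive letters. Hence $b\in\Dehn^+(n,k)$.
\end{proof}

Our last example concerns the cyclic products studied by Ito and Kawamuro.

\begin{example}
Let $f\in\Dehn^+(S')$ be pseudo-Anosov on a subsurface $S'\subsetneq S$, and suppose that $\Psi(b)=f\,\Theta(f)\cdots\Theta^{k-1}(f)$. By \cite[Theorem 5.4]{IK}, $b$ is quasi-positive provided that the $k$ translates of $S'$ are pairwise non-isotopic. This proviso cannot be omitted for any $k\geq3$.

Take $n=4$, $S'=S_{3,k}$ and $f=\Psi(\beta_{512})$. We have just seen that $f\in\Dehn^+(S')$. The image of $\beta_m$ in $SL_2(\Z)$ has trace $2-54m^2$, so $\beta_{512}$ and its lift $f$ are pseudo-Anosov. Since $\Theta(f)=f$, the cyclic product is the lift of $b=\beta_{512}^k$. The retraction $B_4\to B_3$ with $\sigma_3\mapsto\sigma_1$ maps $\QP(4)$ into $\QP(3)$. So $b\notin\QP(4)$ by Theorem~\ref{theorem:triple}.
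\end{example}

\end{document}
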